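\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\P{{\rm pr}}
\def\var{{\rm var}}
\def\sgn{{\rm sign}}
\def\SE{{\rm SE}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\hat{\widehat}
\def\tilde{\widetilde}

\begin{document}

\title{Inference on Average Treatment Effect under Minimization\\ with Any Number of Strata and without Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-free inference after minimization rests on a theorem of Ye, Yi and Shao, which needs finitely many strata, each asymptotically balanced. We remove both requirements. For any known sequential design that gives each treatment a non-negligible probability on average over time, we construct a root-$n$ consistent estimator whose studentized version is asymptotically standard normal. The number of strata is arbitrary, the allocation need not converge, and individual assignments may be deterministic. If the time-averaged assignment probabilities stabilize, the standard error is asymptotically no larger than that of the augmented inverse probability weighted estimator under independent randomization. With $o(n)$ strata it attains the design-invariant variances of Ye, Yi and Shao. We prove stability for minimization with independent uniform factors, even when the number of strata exceeds every power of $n$. We also show that stability cannot be dropped from the efficiency statement, whatever procedure is used.
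\end{abstract}

\section{Introduction}

In a clinical trial with $k$ treatments, patients usually enter one at a time and are assigned on arrival. Covariate-adaptive randomization uses a vector $Z$ of prognostic factors, together with the earlier assignments, to keep the arms comparable. When there are many factors, or when the centre is one of them, a common choice is minimization (Taves, 1974; Pocock and Simon, 1975). It balances the margins of $Z$ and does not need many patients in each joint level, or stratum.

The model-free theory for minimization does need many patients in each stratum. Building on Bugni et al.\ (2019), Ye, Yi and Shao (2022), henceforth YYS, proved that stratified estimators of the average treatment effect are asymptotically normal, with variances that do not depend on the design. They assume that the number $K$ of strata is fixed and that the treatment proportions converge to their targets in every stratum. Later work on covariate adjustment keeps a fixed set of strata with convergent proportions (Ye et al., 2023; Rafi, 2023; Bannick et al., 2025). Xin et al.\ (2024) let $K$ grow, assuming that no stratum-treatment cell is empty and that the proportions converge uniformly. They verify this for simple randomization and stratified blocks, and leave minimization as a conjecture. Tao and Zhang (2026a) allow a growing number of covariates, but their inference is for a modified design, and they leave the behaviour of unbalanced covariates under minimization-type designs open.

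Even a fixed $K$ causes difficulties. Simulations show that minimization can miss an unequal target ratio within strata (Fang and Ma, 2026) and can inflate variances under equal allocation (Zhao et al., 2024). The remedies of Zhang (2026) and Tao and Zhang (2026b) change the design. One can instead treat the trial as an adaptive experiment and weight each patient by the inverse of his or her assignment probability (Hadad et al., 2021; Bibaut et al., 2021). This needs no strata, but it excludes deterministic assignments and is costly otherwise. With a coin of bias $0.9$ and few ties, the average inverse probability is about $5.6$, where the variance of YYS has the factor $2$.

In this paper we propose one estimator that is valid for any number of strata, with no balance or convergence assumption, and that loses no efficiency where the theorem of YYS applies. It has two ingredients. The first is a system of predictable weights that stay close to the inverse of the \emph{time-averaged} assignment probability and yet remove the bias exactly. The second is a way of combining batches of patients that gives a normal pivot even when their variances are unknown and do not converge.

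Both ingredients have precursors. Averaged assignment probabilities are used by Kallus et al.\ (2021) and Zhang and van der Laan (2025). Correcting accumulated bias by predictable weights is the idea of online debiasing in linear models (Deshpande et al., 2018). Spending a fixed variance budget goes back to Fisher (1998); see also Luedtke and van der Laan (2016) and Hadad et al.\ (2021). Here the correction is exact at every covariate value, and the budget is charged with realized squares, so that no conditional variance has to be known or consistently estimated.

\section{Preliminaries}

Let $Y^{(t)}$ be the potential response under treatment $t=1,\ldots,k$, let $W$ be the observed covariates, and let $Z$ be the function of $W$ used in randomization, with distribution $P$. We do not require $Z$ to be discrete. Write $I_{it}=1$ if patient $i$ receives treatment $t$ and $I_{it}=0$ otherwise. Let $Y_i$ be the observed response and $\cF_i$ the observed history of the first $i$ patients. For two fixed treatments $t$ and $s$, the parameter of interest is
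\[
\theta=E(Y^{(t)}-Y^{(s)}).
\]
The population and the design may change with $n$, but $k$ and the constants in the following conditions do not.

\begin{description}
\item[(C1)] The vectors $(Y_i^{(1)},\ldots,Y_i^{(k)},W_i)$ are independent and identically distributed. For some $r\in(2,4]$, the moments $E|Y^{(u)}|^r$ are bounded, and $E\{\var(Y^{(t)}\mid W)\}\ge c_0>0$.
\item[(C2)] The vector of patient $i$ is independent of $\cF_{i-1}$. Given this vector and $\cF_{i-1}$, treatment $u$ is assigned with probability $p_{iu}(Z_i)$, where the function $p_{iu}(\cdot)$ is known and determined by $\cF_{i-1}$.
\end{description}

Thus $p_{iu}(z)$ is the probability with which patient $i$ would have received treatment $u$ had the covariate been $z$. It can be computed from the randomization algorithm. The algorithm may even use earlier responses.

Divide the patients, in order of arrival, into batches $b=-1,0,1,\ldots,J$ of size $\ell$. Divide each batch into $H$ windows of size $L$. Then $\ell=HL$ and $n=(J+2)\ell$, after discarding $o(n)$ patients if necessary. Throughout, $J\to\infty$ and $\ell\to\infty$, and $J$ may grow arbitrarily slowly.

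\begin{description}
\item[(C3)] For a given $c>0$, the following event $O_n$ has probability tending to one: for every window, every $u$ and $P$-almost every $z$, the average of $p_{iu}(z)$ over the window is at least $c$.
\end{description}

Condition (C3) holds with $L=1$ whenever all assignment probabilities are at least $c$. This covers minimization with any nondegenerate coin, for any imbalance measure, allocation ratio, number of factors and covariate distribution.

Validity will need only (C1)--(C3). For efficiency we add a stability condition.

\begin{description}
\item[(C4)] $H\to\infty$, and there are nonrandom functions $\pi_u(z)\ge c$, summing to one over $u$, such that $\max_b E\int\Delta_b\,dP\to0$, where
\[
\Delta_b(z)=\max_{u}\max_{j\le \ell}\Big|\frac1\ell\sum_{i}\{p_{iu}(z)-\pi_u(z)\}\Big|
\]
and the sum runs over the first $j$ patients of batch $b$.
\end{description}

The functions $\pi_u$ need not equal the nominal targets.

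The setting of YYS is a special case. Suppose that the population and the sequential rule do not depend on $n$, that $Z$ has finitely many levels, and that the proportions in each stratum converge in probability to constants $\pi_u>c$. The number of the first $j$ patients in cell $(z,u)$ differs from $P(z)\sum_{i\le j}p_{iu}(z)$ by a martingale with variance at most $j$. Hence $j^{-1}\sum_{i\le j}p_{iu}(z)\to\pi_u$ in probability. A diagonal argument gives (C3) and (C4) when $J$ and $H$ grow slowly enough. This includes permuted blocks, and deterministic minimization whenever it satisfies the balance condition of YYS.

We recall the variances in Theorem 1 of YYS. For a function $X$ of $W$, put $\beta_u(z)=\{\var(X\mid Z=z)\}^{-1}{\rm cov}(X,Y^{(u)}\mid Z=z)$. Their three estimators correspond to the slopes $\beta^U_u=0$, $\beta_u^A=\beta_u$ and $\beta_u^B=\sum_{u'}\pi_{u'}\beta_{u'}$. For $*\in\{U,A,B\}$ the limiting variance is $\sigma_*^2+\sigma_V^2$, where $\sigma_V^2=\var\{E(Y^{(t)}-Y^{(s)}\mid Z)\}$ and
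\[
\sigma_*^2=E\Big[\sum_{u=t,s}\frac{\var\{Y^{(u)}-X^T\beta_u^*(Z)\mid Z\}}{\pi_u}
+\{\beta_t^*(Z)-\beta_s^*(Z)\}^T\var(X\mid Z)\{\beta_t^*(Z)-\beta_s^*(Z)\}\Big].
\]

\section{Inference on Average Treatment Effect}

We first define the weights. Fix a treatment $u$ and a batch $b\ge0$, and number its windows $g=1,\ldots,H$. Let $a(z)=1/\max\{c,\bar p(z)\}$, where $\bar p(z)$ is the average of $p_{iu}(z)$ over the preceding batch. Put
\[
\delta_g(z)=1-\frac{a(z)}{L}\sum_{i\in g}p_{iu}(z),\qquad
\kappa_g(z)=\sum_{g'<g}\frac{\delta_{g'}(z)}{H-g'} .
\]
The quantity $\delta_g$ is the shortfall left in window $g$ by the weight $a$, and $\kappa_g$ spreads each shortfall evenly over the later windows. For patient $i$ in window $g$ define, with $0/0=0$,
\[
q_{iu}(z)=\frac{\min\big\{p_{iu}(z),\ \big(cL-\sum_{j\in g,\,j<i}p_{ju}(z)\big)_+\big\}}{c\,p_{iu}(z)},\qquad
\omega_{iu}(z)=\begin{cases}a(z)+\kappa_g(z)q_{iu}(z),&g<H,\\ \{1+\kappa_H(z)\}q_{iu}(z),&g=H.\end{cases}
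\]
When $L=1$ and $p_{iu}\ge c$, we have simply $q_{iu}=1/p_{iu}$. The function $\omega_{iu}$ is known before patient $i$ arrives. Lemma 1 in the Supplementary Material shows that, on $O_n$,
\begin{equation}\label{key}
\sum_{i\in\text{batch }b}\omega_{iu}(z)\,p_{iu}(z)=\ell\qquad\text{for $P$-almost every }z .
\end{equation}
This identity replaces stratification. It holds also at covariate values that no patient has.

To adjust for covariates, let $\hat\mu_{bu}(w)$ be any working model for $Y^{(u)}$ fitted to the batches before $b$. With $\|\cdot\|_r$ the $L^r$ norm under the distribution of $W$, we require only
\begin{equation}\label{model}
\max_b\|\hat\mu_{bu}\|_r=O_p(1),\qquad u=t,s.
\end{equation}
Any bounded learner qualifies, as does $\hat\mu_{bu}=0$. For patient $i$ in batch $b$, form the augmented score (Robins et al., 1994)
\[
\psi_i=\hat\mu_{bt}(W_i)-\hat\mu_{bs}(W_i)+\omega_{it}(Z_i)I_{it}\{Y_i-\hat\mu_{bt}(W_i)\}-\omega_{is}(Z_i)I_{is}\{Y_i-\hat\mu_{bs}(W_i)\}.
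\]
Let $\hat\theta_b$ be the mean of $\psi_i$ over batch $b$, and let $v$ be the mean of $(\psi_i-\hat\theta_0)^2$ over batch $0$.

The variances of the $\hat\theta_b$ depend on the path of the design, so their plain average need not be asymptotically normal. We combine them as follows. Set $B_0=1$ and, for $b=1,\ldots,J$,
\begin{equation}\label{spend}
h_b=\Big\{\frac{B_{b-1}}{(J-b+1)v}\Big\}^{1/2},\qquad
B_b=(B_{b-1}-h_b^2\hat\xi_b^{\,2})_+ ,
\end{equation}
where $\hat\xi_b=\ell^{1/2}(\hat\theta_b-b^{-1}\sum_{j=0}^{b-1}\hat\theta_j)$. The proposed estimator and its standard error are
\[
\tilde\theta=\frac{\sum_{b=1}^Jh_b\hat\theta_b}{\sum_{b=1}^Jh_b},\qquad
\SE=\frac1{\ell^{1/2}\sum_{b=1}^Jh_b}.
\]
All proofs are in the Supplementary Material.

\begin{theorem}
Assume (C1)--(C3) and \eqref{model}. As $n\to\infty$,
\[
(\tilde\theta-\theta)/\SE\xrightarrow{d}N(0,1),\qquad \SE=O_p(n^{-1/2}).
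\]
\end{theorem}

Theorem 1 has no condition on the number or sizes of the strata, on balance, or on convergence of the allocation or of the working models. Since the population and the design may vary with $n$, the coverage of $\tilde\theta\pm1.96\,\SE$ tends to $95\%$ along every sequence satisfying the conditions.

Some use of the assignment rule is unavoidable in this range. For independent assignments with unknown probabilities bounded away from $0$ and $1$, and $K\le n$ strata, Zeng et al.\ (2024) show that the minimax mean squared error is at least of order $\{K/(n\log n)\}^2$. A method that ignores the rule therefore cannot have a root-$n$ rate over all these designs when $K$ is much larger than $n^{1/2}\log n$.

We turn to efficiency. For functions $\mu_t,\mu_s$ of $W$, write $R_u=Y^{(u)}-\mu_u(W)$ and
\begin{equation}\label{sigma}
\sigma^2=\var(Y^{(t)}-Y^{(s)})+E\Big\{\frac{R_t^2}{\pi_t(Z)}+\frac{R_s^2}{\pi_s(Z)}-(R_t-R_s)^2\Big\}.
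\end{equation}
This is the variance of the augmented inverse probability weighted score with working models $\mu_u$, when treatments are assigned independently with probabilities $\pi_u(Z)$.

\begin{theorem}
Assume (C1)--(C4) and \eqref{model}. Suppose that $\max_b\|\hat\mu_{bu}-\mu_u\|_2=o_p(1)$ for nonrandom functions $\mu_u$ with bounded $L^r$ norms, $u=t,s$. Then
\[
n\,\SE^2\le\sigma^2+o_p(1).
\]
If moreover $E(R_t\mid Z)=E(R_s\mid Z)=0$, then $n\,\SE^2=\sigma^2+o_p(1)$ and $n^{1/2}(\tilde\theta-\theta)/\sigma\xrightarrow{d}N(0,1)$.
\end{theorem}

The first statement rules out variance inflation relative to independent randomization, for any number of strata and any working model, without changing the design. The second is an invariance property, since $\sigma^2$ depends on the design only through $\pi_u$. For $\mu_u=E(Y^{(u)}\mid W)$, $\sigma^2$ is the efficiency bound of Hahn (1998), and no rate of convergence of $\hat\mu_{bu}$ is needed to attain it.

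The variances of YYS arise from stratum-specific linear models. Use batch $-1$ to compute the least squares slope $\hat\beta_u(z)$ in each cell, with a generalized inverse if needed, and form $\hat\beta_u^*(z)$ as in \S2. Let $N(z)$ be the smallest of the $k$ cell sizes in stratum $z$. In every later batch, take as working model
\begin{equation}\label{ls}
\bar Y_u(z)+\{x-\bar X_u(z)\}^T\hat\beta_u^*(z),\qquad\text{truncated at }\pm\log\{1+N(z)\},
\end{equation}
where the bars denote cell means. The model is zero if $N(z)=0$.

\begin{corollary}
Assume (C1)--(C4) with constant $\pi_u$, for a design that uses only the $Z_i$ and the earlier assignments. Let $Z$ have $K=o(n/J)$ levels and let $X$ have fixed dimension. Suppose that $E(|Y^{(u)}|^r+\|X\|^r\mid Z=z)$ and $\{\var(X\mid Z=z)\}^{-1}$ are bounded uniformly in $n$, $u$ and $z$. With the working model \eqref{ls} and $*\in\{U,A,B\}$,
\[
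\frac{n^{1/2}(\tilde\theta-\theta)}{(\sigma_*^2+\sigma_V^2)^{1/2}}\xrightarrow{d}N(0,1),\qquad n\,\SE^2=\sigma_*^2+\sigma_V^2+o_p(1).
\]
\end{corollary}

Every sequence $K=o(n)$ meets the growth condition for a suitable $J$. Cells may be empty, and the stratum probabilities may be arbitrarily small.

\section{Stability of the Allocation}

We now verify (C4) for minimization with two arms and equal allocation. Let $Z$ have $d$ factors, where factor $f$ has $K_f\ge2$ levels and weight $w_f>0$, with $\sum_fw_f=1$. Let $\Lambda_i(f,l)$ be the difference between the two arm sizes at level $l$ of factor $f$ after $i$ patients. Minimization of the weighted sum of squared imbalances takes
\begin{equation}\label{mini}
p_{i+1,1}(z)=\frac{1-\gamma\,\sgn S_i(z)}2,\qquad S_i(z)=\sum_{f=1}^dw_f\Lambda_i(f,z_f),
\end{equation}
for a fixed $\gamma\in(0,1)$. Condition (C3) holds with $L=1$, $H=\ell$ and $c=(1-\gamma)/2$.

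\begin{theorem}
Suppose that the factors are independent and that all except possibly the first are uniformly distributed. If
\[
J^{3/2}\sum_{f=1}^dw_f^{-1}(K_f/n)^{1/2}\to0,
\]
then the design \eqref{mini} satisfies (C4) with $\pi_1=\pi_2=1/2$.
\end{theorem}

The first factor can represent centres of arbitrary sizes. With equal weights, the condition holds for slowly growing $J$ as soon as $d^4\max_fK_f=o(n)$. Theorem 2 thus applies to $d=o(n^{1/4})$ binary factors, that is, to $2^d$ strata. Since $K\ge2^{d-1}\max_fK_f$, the condition also holds whenever $K=o(n)$ and $J$ is of order $(n/K)^{1/4}$. In the equal-prevalence setting, Corollary 1 therefore gives the invariant limit under minimization for all $K=o(n)$. This answers the inferential question behind the conjecture of Xin et al.\ (2024) in that setting, without verifying their uniform balance condition.

It is natural to ask for Theorem 2 without (C4), with $\pi_u(z)$ replaced by the realized average $n^{-1}\sum_ip_{iu}(z)$. Let $\bar\sigma_n^2$ be \eqref{sigma} with this replacement and with $\mu_u=E(Y^{(u)}\mid W)$. Let $z_\alpha$ be the upper $\alpha/2$ standard normal quantile. The next result shows that no procedure achieves this.

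\begin{theorem}
For every $\alpha\in(0,1)$ there are a family of normal populations satisfying (C1), and a design that uses only the $Z_i$ and has all assignment probabilities at least $1/4$, with the following property. No sequence of confidence intervals for $\theta$ has, uniformly over the family, both coverage at least $1-\alpha-o(1)$ and length at most $2z_\alpha\bar\sigma_nn^{-1/2}\{1+o_p(1)\}$.
\end{theorem}

\section{Recommendations and Discussions}

When all strata are large and balanced, the estimators of YYS are simpler and should be kept. When strata are sparse, or balance is in doubt, $\tilde\theta$ remains valid, and under (C4) this protection has no asymptotic cost. If $K$ is comparable to $n$ or larger, the working model should pool information across strata, for example through main effects.

The results have limitations. They concern a new estimator, need the assignment rule, and use slightly more than two moments. For deterministic minimization with many strata, (C3) has to be checked. We have not established (C4) for minimization with many strata and general dependent or non-uniform factors. There Theorem 1 applies, but Theorem 2 is conditional on stability. Finally, the results are asymptotic in the number of batches, and we have not studied finite-sample performance or the choice of $J$.

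\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}\small
\item Bannick, M. S., Shao, J., Liu, J., Du, Y., Yi, Y., and Ye, T. (2025). A general form of covariate adjustment in clinical trials under covariate-adaptive randomization. \emph{Biometrika} 112.
\item Bibaut, A., Dimakopoulou, M., Kallus, N., Chambaz, A., and van der Laan, M. (2021). Post-contextual-bandit inference. \emph{Adv. Neural Inf. Process. Syst.} 34.
\item Bugni, F. A., Canay, I. A., and Shaikh, A. M. (2019). Inference under covariate-adaptive randomization with multiple treatments. \emph{Quant. Econ.} 10, 1747--1785.
\item Deshpande, Y., Mackey, L., Syrgkanis, V., and Taddy, M. (2018). Accurate inference for adaptive linear models. \emph{Proc. 35th Int. Conf. Mach. Learn.}
\item Fang, H. and Ma, W. (2026). A general (non-Markovian) framework for covariate adaptive randomization: achieving balance while eliminating the shift. arXiv:2602.22648.
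\item Fisher, L. D. (1998). Self-designing clinical trials. \emph{Statist. Med.} 17, 1551--1562.
\item Hadad, V., Hirshberg, D. A., Zhan, R., Wager, S., and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. \emph{Proc. Natl. Acad. Sci.} 118.
\item Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.
\item Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.
\item Johnson, V. P., Gekhtman, M., and Kuznetsova, O. M. (2022). Validity of tests for time-to-event endpoints in studies with the Pocock and Simon covariate-adaptive randomization. arXiv:2202.03892.
\item Kallus, N., Saito, Y., and Uehara, M. (2021). Optimal off-policy evaluation from multiple logging policies. \emph{Proc. 38th Int. Conf. Mach. Learn.}
\item Luedtke, A. R. and van der Laan, M. J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Ann. Statist.} 44, 713--742.
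\item McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2, 620--628.
\item Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics} 31, 103--115.
\item Rafi, A. (2023). Efficient semiparametric estimation of average treatment effects under covariate adaptive randomization. arXiv:2305.08340.
\item Robins, J. M., Rotnitzky, A., and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{J. Amer. Statist. Assoc.} 89, 846--866.
\item Tao, Y. and Zhang, L.-X. (2026a). Theoretical properties of covariate-adaptive randomization with a diverging number of covariates. arXiv:2608.13442.
\item Tao, Y. and Zhang, L.-X. (2026b). An improved minimization method: eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.
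\item Taves, D. R. (1974). Minimization: a new method of assigning patients to treatment and control groups. \emph{Clin. Pharmacol. Ther.} 15, 443--453.
\item Xin, J., Liu, H., and Ma, W. (2024). Inference under covariate-adaptive randomization with many strata. arXiv:2405.18856.
\item Ye, T., Shao, J., Yi, Y., and Zhao, Q. (2023). Toward better practice of covariate adjustment in analyzing randomized clinical trials. \emph{J. Amer. Statist. Assoc.} 118, 2370--2382.
\item Ye, T., Yi, Y., and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. \emph{Biometrika} 109, 33--47. arXiv:2007.09576.
\item Zeng, Z., Balakrishnan, S., Han, Y., and Kennedy, E. H. (2024). Causal inference with high-dimensional discrete covariates. arXiv:2405.00118.
\item Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without inflated variances. arXiv:2602.10760.
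\item Zhang, W. and van der Laan, M. (2025). Efficient statistical estimation for sequential adaptive experiments with implications for adaptive designs. arXiv preprint.
\item Zhao, Z., Song, Y., Jiang, W., and Tu, D. (2024). Consistent covariances estimation for stratum imbalances under minimization method for covariate-adaptive randomization. \emph{Scand. J. Statist.} 51, 861--890.
\end{list}

\clearpage
\begin{center}{\LARGE\bf Supplementary Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Technical Proofs}

Constants $C$ do not depend on $n$. We use two standard facts about martingale differences $X_1,\ldots,X_N$. By the Burkholder and Doob inequalities, for $a>1$,
\begin{equation}\label{burk}
E\max_{j\le N}\Big|\sum_{i\le j}X_i\Big|^a\le C_aN^{(a/2-1)_+}\sum_{i\le N}E|X_i|^a .
\end{equation}
For a martingale difference array, if $E\max_iX_i^2\to0$ and $\sum_iX_i^2\to1$ in probability, then $\sum_iX_i\xrightarrow{d}N(0,1)$ (McLeish, 1974, Theorem 2.3).

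\subsection*{Proof of Theorem 1}

We begin with two lemmas, one for each ingredient of the estimator. Sums over $i$ run over the batch under consideration.

\begin{lemma}
(a) Identity \eqref{key} holds on $O_n$.

(b) There are nonrandom numbers $\bar\omega_i\ge\sup_z|\omega_{iu}(z)|$ with $\ell^{-1}\sum_i\bar\omega_i^{\,\nu}\le C_\nu$ for every $\nu\ge1$.

(c) Under (C4), $\max_b\ell^{-1}\sum_iE\int|\omega_{iu}-1/\pi_u|^\nu\,dP\to0$ for every $\nu\ge1$.
\end{lemma}

\begin{proof}
(a) In each window, $\sum_{i\in g}q_{iu}p_{iu}=\min(\sum_{i\in g}p_{iu},cL)/c$, which equals $L$ on $O_n$. The left side of \eqref{key} is therefore
\[
L\Big\{\sum_{g<H}(1-\delta_g)+1+\sum_{g\le H}\kappa_g\Big\}.
\]
This equals $LH$, because $\sum_{g\le H}\kappa_g=\sum_{g<H}\delta_g$.

(b) The quantities $a$, $q_{iu}$ and $|\delta_g|$ are at most $1/c$. Summing the harmonic series in $\kappa_g$ shows that we may take $\bar\omega_i=C[1+\log\{H/(H-g+1)\}]$ for $i$ in window $g$. The average of any power of this bound is bounded, since $\int_0^1|\log x|^\nu dx<\infty$.

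(c) Since $\pi_u\ge c$, we have $|a-1/\pi_u|\le\Delta_{b-1}/c^2$. The partial sums
\[
\Gamma_g=\frac1H\sum_{g'\le g}\delta_{g'}=\frac a\ell\sum_{i\text{ in windows }1,\ldots,g}(\pi_u-p_{iu})+\frac gH(1-a\pi_u)
\]
are thus at most $C(\Delta_{b-1}+\Delta_b)$ in absolute value. For $g\le(1-\epsilon)H$, summation by parts gives $|\kappa_g|\le2\epsilon^{-1}\max_{g'}|\Gamma_{g'}|$. In these windows,
\[
|\omega_{iu}-1/\pi_u|\le C\epsilon^{-1}(\Delta_{b-1}+\Delta_b).
\]
Their contribution tends to zero by (C4), as $\Delta_b\le1$. By (b) and the Cauchy--Schwarz inequality, the remaining windows contribute at most $C(\epsilon+1/H)^{1/2}$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{lemma}
Let $\xi_0,\ldots,\xi_J$ be martingale differences for a filtration $(\cG_b)$, with $V_b=E(\xi_b^2\mid\cG_{b-1})$, and let $v$ be $\cG_0$-measurable. Suppose that $J\to\infty$ and that
\[
\max_bE(|\xi_b|^r\mid\cG_{b-1}),\qquad 1/\min_bV_b,\qquad v,\qquad 1/v
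\]
are $O_p(1)$. Define $h_b$ by \eqref{spend} with $\hat\xi_b=\xi_b-b^{-1}\sum_{j<b}\xi_j$, and put $A=J/(\sum_bh_b)^2$. Then
\begin{itemize}
\item[(a)] $\sum_{b=1}^Jh_b\xi_b\xrightarrow{d}N(0,1)$ and $A=O_p(1)$;
\item[(b)] if $J^{-1}\sum_b(V_b-v)_+=o_p(1)$, then $A\le v+o_p(1)$;
\item[(c)] if $J^{-1}\sum_b|V_b-v|=o_p(1)$, then $A=v+o_p(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $j_b=J-b+1$. We prove the central limit theorem, the bound $\sum_bh_b^2=O_p(1)$, and the following expansion. For every $\epsilon>0$, uniformly in $b\le(1-\epsilon)J$,
\begin{equation}\label{expand}
\log(Jvh_b^2)=\sum_{1\le b'<b}\frac{1-V_{b'}/v}{j_{b'}}+o_p(1).
\end{equation}
For these three statements we may assume that the four displayed quantities are surely at most some $M\ge3$. Indeed, replace $\xi_b$ by an independent standard normal variable whenever one of its two conditional bounds fails, and truncate $v$ to $[1/M,M]$. For large $M$ this changes nothing outside an event of arbitrarily small probability.

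\emph{The budget is spent.} Given $\cG_{b-1}$, the variable $\hat\xi_b$ is $\xi_b$ minus a constant. Its conditional second moment is therefore at least $1/M$, and its conditional $L^r$ norm is at most $C$ times its conditional $L^2$ norm. The Paley--Zygmund inequality gives $E\{\min(\hat\xi_b^{\,2}/v,1)\mid\cG_{b-1}\}\ge\eta$ for a constant $\eta\in(0,1)$. Since $B_b=B_{b-1}\{1-\hat\xi_b^{\,2}/(vj_b)\}_+$, it follows that $E(B_b\mid\cG_{b-1})\le B_{b-1}(1-\eta/j_b)$. Hence
\[
EB_{b-1}\le(2j_b/J)^\eta,\qquad EB_J\le J^{-\eta}.
\]
Using $h_b^2\le MB_{b-1}/j_b$ and $B_{b-1}\le1$, we obtain
\begin{equation}\label{lind}
\sum_bEh_b^2\le C,\qquad \sum_bE|h_b\xi_b|^r\le C\sum_{j=1}^J(j/J)^\eta j^{-r/2}\to0,
\end{equation}
the limit by dominated convergence. In particular $E\max_bh_b^2\xi_b^2\to0$.

\emph{Normality.} We have $E(\hat\xi_b-\xi_b)^2\le C/b$, so
\[
E\sum_bh_b^2(\hat\xi_b-\xi_b)^2\le C\sum_b\frac1{bj_b}\to0.
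\]
Consequently $\max_bh_b^2\hat\xi_b^{\,2}=o_p(1)$. Once $B_b$ reaches zero, all later weights vanish. Thus $\sum_bh_b^2\hat\xi_b^{\,2}$ differs from $1-B_J$ by at most $\max_bh_b^2\hat\xi_b^{\,2}$, and it tends to one in probability. By the last display, so does $\sum_bh_b^2\xi_b^2$. Since $h_b$ is $\cG_{b-1}$-measurable, McLeish's theorem applies.

\emph{The expansion.} For $b\le(1-\epsilon)J$ we have $j_b\ge\epsilon J$. The bounded $r$th moments give $\max_b\hat\xi_b^{\,2}=o_p(J)$ and $\sum_b\hat\xi_b^{\,2}=O_p(J)$. Uniformly in this range, therefore,
\[
\log B_{b-1}=-\sum_{1\le b'<b}\frac{\hat\xi_{b'}^{\,2}}{vj_{b'}}+o_p(1).
\]
We may replace $\hat\xi_{b'}^{\,2}$ by $\xi_{b'}^2$, because $J^{-1}\sum_bE|\hat\xi_b^{\,2}-\xi_b^2|\to0$. We may then replace $\xi_{b'}^2$ by $V_{b'}$, by \eqref{burk} with $a=r/2$. Subtracting $\log(j_b/J)=-\sum_{1\le b'<b}1/j_{b'}+o(1)$ gives \eqref{expand}.

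\emph{Conclusion.} With $\epsilon=1/2$, \eqref{expand} shows that $A=O_p(1)$. Under the hypothesis of (b), it gives $h_b\ge\{1-o_p(1)\}(Jv)^{-1/2}$ uniformly in $b\le(1-\epsilon)J$, and letting $\epsilon\to0$ proves (b). Under the hypothesis of (c), it gives $h_b=\{1+o_p(1)\}(Jv)^{-1/2}$ in that range. The remaining weights sum to at most $\{(\epsilon J+1)\sum_bh_b^2\}^{1/2}$, and letting $\epsilon\to0$ proves (c).
\end{proof}

We now prove Theorem 1. Let $\cG_b$ be the history at the end of batch $b$. Let $\rho_u(z)=E\{Y^{(u)}-\hat\mu_{bu}(W)\mid Z=z\}$, with $\hat\mu_{bu}$ held fixed. By (C2), for $i$ in batch $b$,
\[
E(\psi_i\mid\cF_{i-1})=\theta+\int(\omega_{it}p_{it}-1)\rho_t\,dP-\int(\omega_{is}p_{is}-1)\rho_s\,dP .
\]
The functions $\rho_u$ do not change within the batch. By \eqref{key}, the integrals sum to zero over the batch on $O_n$. On that event,
\[
\ell^{1/2}(\hat\theta_b-\theta)=\xi_b:=\ell^{-1/2}\sum_i\{\psi_i-E(\psi_i\mid\cF_{i-1})\},\qquad b=0,\ldots,J.
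\]
Hence, on $O_n$, we have $(\tilde\theta-\theta)/\SE=\sum_{b\ge1}h_b\xi_b$ and $n\,\SE^2=A(J+2)/J$, with $h_b$ and $A$ as in Lemma 2. It remains to check the hypotheses of that lemma.

The $\xi_b$ are martingale differences for $(\cG_b)$. By \eqref{burk}, Lemma 1(b) and (C1),
\begin{equation}\label{mom}
E(|\xi_b|^r\mid\cG_{b-1})\le \frac C\ell\sum_iE(|\psi_i|^r\mid\cG_{b-1})\le C(1+\|\hat\mu_{bt}\|_r^r+\|\hat\mu_{bs}\|_r^r).
\end{equation}
The maximum over $b$ is $O_p(1)$ by \eqref{model}.

For the lower bound, put $\varsigma(z)=E\{\var(Y^{(t)}\mid W)\mid Z=z\}$. Conditioning further on $W_i$ and the assignment gives $\var(\psi_i\mid\cF_{i-1})\ge\int\omega_{it}^2p_{it}\varsigma\,dP$. On $O_n$, the Cauchy--Schwarz inequality and \eqref{key} give $\sum_i\omega_{it}^2p_{it}\ge\ell^2/\sum_ip_{it}\ge\ell$. So
\begin{equation}\label{low}
\frac1\ell\sum_i\var(\psi_i\mid\cF_{i-1})\ge c_0\quad\text{on }O_n,
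\end{equation}
and $V_b\ge c_0\,\P(O_n\mid\cG_{b-1})$. By Doob's maximal inequality, $\min_b\P(O_n\mid\cG_{b-1})\to1$ in probability. Thus $1/\min_bV_b=O_p(1)$.

Finally, define
\[
Q_b=\frac1\ell\sum_iE\{(\psi_i-\theta)^2\mid\cF_{i-1}\}.
\]
We have $v=\ell^{-1}\sum_i(\psi_i-\theta)^2-(\hat\theta_0-\theta)^2$, with the sum over batch $0$. The last term is $O_p(1/\ell)$. By \eqref{burk} with $a=r/2$ and the second inequality in \eqref{mom}, $v=Q_0+o_p(1)$. Also $Q_0=O_p(1)$ by \eqref{mom}, and $Q_0\ge c_0$ on $O_n$ by \eqref{low}. Hence $v$ and $1/v$ are $O_p(1)$, and Lemma 2(a) completes the proof. \qed

\subsection*{Proof of Theorem 2}

Choose $\epsilon_n\to0$ such that $\max_b\|\hat\mu_{bu}-\mu_u\|_2\le\epsilon_n$ with probability tending to one. Replacing $\hat\mu_{bu}$ by $\mu_u$ when this bound fails for batch $b$, we may assume that it always holds. Let $\psi_i^\circ$ be $\psi_i$ with $\mu_u$ in place of $\hat\mu_{bu}$ and $1/\pi_u$ in place of $\omega_{iu}$. Then $\psi_i-\psi_i^\circ$ is the difference, between $u=t$ and $u=s$, of
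\[
(\hat\mu_{bu}-\mu_u)(W_i)\{1-\omega_{iu}(Z_i)I_{iu}\}+\{\omega_{iu}(Z_i)-1/\pi_u(Z_i)\}I_{iu}R_{iu}.
\]
Apply Lemma 1(b) to the first term. Apply H\"older's inequality and Lemma 1(c), with $\nu=2r/(r-2)$, to the second. This gives
\begin{equation}\label{close}
\max_b\frac1\ell\sum_iE(\psi_i-\psi_i^\circ)^2\to0 .
\end{equation}

Let $f_u(z)$ be the conditional mean of $(\psi_i^\circ-\theta)^2$ given $Z_i=z$ and assignment to treatment $u$. These functions are nonrandom and have bounded $L^{r/2}(P)$ norms, and
\[
E\{(\psi_i^\circ-\theta)^2\mid\cF_{i-1}\}=\sum_u\int p_{iu}f_u\,dP.
\]
Since $\psi^\circ=Y^{(t)}-Y^{(s)}+(I_t/\pi_t-1)R_t-(I_s/\pi_s-1)R_s$, direct calculation gives $\sum_u\int\pi_uf_u\,dP=\sigma^2$. The batch average of the last display thus differs from $\sigma^2$ by at most $\int\Delta_b\sum_uf_u\,dP$. By H\"older's inequality, (C4) and \eqref{close},
\[
\max_bE|Q_b-\sigma^2|\to0 .
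\]
In particular $v=\sigma^2+o_p(1)$. Moreover,
\[
V_b=E(Q_b\mid\cG_{b-1})-\frac1\ell\sum_iE\big[\{E(\psi_i\mid\cF_{i-1})-\theta\}^2\mid\cG_{b-1}\big].
\]
The subtracted term is nonnegative, so Lemma 2(b) gives the first claim.

If $E(R_t\mid Z)=E(R_s\mid Z)=0$, then $E(\psi_i^\circ\mid\cF_{i-1})=\theta$. By \eqref{close}, the mean of the subtracted term then tends to zero uniformly in $b$. Lemma 2(c) gives $n\,\SE^2=\sigma^2+o_p(1)$. As $\sigma^2\ge c_0$, the last claim follows from Theorem 1. \qed

\subsection*{Proof of Corollary 1}

Take $\mu_u(W)=E(Y^{(u)}\mid Z)+\{X-E(X\mid Z)\}^T\beta_u^*(Z)$, so that $E(R_u\mid Z)=0$. Then
\[
\var(Y^{(t)}-Y^{(s)})-E(R_t-R_s)^2=\sigma_V^2+E\{(\beta_t^*-\beta_s^*)^T\var(X\mid Z)(\beta_t^*-\beta_s^*)\}.
\]
The cross term vanishes because $\beta_t^*=\beta_s^*$ in cases $U$ and $B$, and ${\rm cov}(R_u,X\mid Z)=0$ in case $A$. Hence $\sigma^2=\sigma_*^2+\sigma_V^2$. It remains to verify the conditions on the fitted model $\hat\mu_u$, which is the same in all batches.

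Given the strata and assignments of batch $-1$, the observations in each cell are independent draws from the population conditional on $Z=z$. Put $N=N(z)$ and $a=(r-2)/(r+2)$. By \eqref{burk} with exponent $r/2$ and Markov's inequality, the cell means of $X$, $Y$, $XX^T$ and $XY$ in stratum $z$ are all within $N^{-a}$ of their expectations, except with probability at most $CN^{-a}$. On this event, for $N$ above a fixed constant, the intercept and slope in \eqref{ls} are within $CN^{-a}$ of those of $\mu_u$. In every case $|\hat\mu_u|\le\log(1+N)$.

It follows that, uniformly in $z$, the conditional expectation of $|\hat\mu_u(W)|^r$ at a new observation in stratum $z$ is bounded. That of $\{\hat\mu_u(W)-\mu_u(W)\}^2$ is at most a bounded function of $N$ that tends to zero as $N\to\infty$. The first bound gives \eqref{model}.

For the second, we show that $N(Z)\to\infty$ in probability for an independent $Z$. The size of cell $(z,u)$ differs from $P(z)\sum_ip_{iu}(z)$ by a martingale with variance at most $\ell P(z)$. Chebyshev's inequality gives
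\[
\P\{O_n,\ N(z)<c\ell P(z)/2\}\le\frac{4k}{c^2\ell P(z)}.
\]
For each $M$, the strata with $\ell P(z)\le M$ have total probability at most $MK/\ell\to0$. Hence $N(Z)\to\infty$ in probability, $E\|\hat\mu_u-\mu_u\|_2^2\to0$, and Theorem 2 applies. \qed

\subsection*{Proof of Theorem 3}

The proof combines the quadratic drift argument for minimization (Hu and Zhang, 2020) with the symmetry among equally likely levels, which Johnson et al.\ (2022) use for a fixed number of strata. We apply the symmetry at the random times when two levels have the same imbalance.

Put ${\mathcal E}_i=\sum_fw_f\sum_l\Lambda_i(f,l)^2$, and code the assignments as $T_i=\pm1$. Then ${\mathcal E}_{i+1}-{\mathcal E}_i=2T_{i+1}S_i(Z_{i+1})+1$. Taking expectations and summing gives
\begin{equation}\label{energy}
E{\mathcal E}_j\le n\quad(j\le n),\qquad \sum_{i<n}E\int|S_i|\,dP\le\frac n{2\gamma}.
\end{equation}
Let ${\mathcal I}$ be a set of at most $\ell$ consecutive indices in $\{0,\ldots,n-1\}$, and let $G(z)=\sum_{i\in{\mathcal I}}\sgn S_i(z)$. It suffices to show that $E\int|G|\,dP=o(\ell)$ uniformly in ${\mathcal I}$. Indeed, the partial sums in $\Delta_b$ have increments at most $1/\ell$, so their maximum is within $\epsilon$ of the maximum over a grid of about $1/\epsilon$ points. By hypothesis, $K_f\le\ell$ for large $n$.

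\emph{Exchanging two levels.} Fix $f\ge2$, and let $z$ and $z'$ differ only in factor $f$, where they have levels $l$ and $l'$. Put
\[
x_i=\Lambda_i(f,l)-\Lambda_i(f,l'),\qquad g_i=\sgn S_i(z)-\sgn S_i(z'),\qquad \tau_i=\min\{j\ge i:x_j=0\}.
\]
At time $\tau_i$, exchange the labels $l$ and $l'$ for all later patients. This preserves the conditional law of the future. It exchanges the imbalances of these two levels and leaves all others unchanged, so it changes the sign of $g_j$ for every $j\ge\tau_i$. Thus $E(g_ig_j;\,\tau_i\le j)=0$ for $i\le j$. Since $|g_i|\le2$,
\begin{equation}\label{swap}
E\{G(z)-G(z')\}^2\le8\sum_{i\in{\mathcal I}}E\min(\tau_i-i,\ell).
\end{equation}

\emph{Time to coincidence.} The process $x_i$ moves by $\pm1$ with probability $2/K_f$, and otherwise stays put. The other factors have the same distribution at $l$ and at $l'$, and the rule \eqref{mini} is monotone in $\Lambda_i(f,z_f)$. The drift of $x_i$ is therefore zero or directed towards zero, and $|x_j|$ stopped at $\tau_i$ is a supermartingale.

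Let $M=\lceil(\ell/K_f)^{1/2}\rceil$ and suppose that $0<|x_i|<M$. The probability that $|x_j|$ reaches $M$ before $0$ is at most $|x_i|/M$. The function $|x_j|(2M-|x_j|)$ has drift at most $-2/K_f$ while $0<|x_j|<M$, so the expected exit time is at most $K_fM|x_i|$. Hence
\[
E\{\min(\tau_i-i,\ell)\mid\cF_i\}\le|x_i|(K_fM+\ell/M)\le3|x_i|(\ell K_f)^{1/2}.
\]
This bound is trivial if $x_i=0$ or $|x_i|\ge M$.

\emph{Averaging over strata.} Draw $z$ from $P$ and obtain $z'$ by resampling factor $f$. Since $w_f|x_i|\le|S_i(z)|+|S_i(z')|$, \eqref{energy} and \eqref{swap} bound the mean of $\{G(z)-G(z')\}^2$ by $24n(\ell K_f)^{1/2}/(\gamma w_f)$. Let $\bar G(l)$ be the $P$-average of $G(z)$ given $z_1=l$. The Efron--Stein inequality, applied given $z_1$, yields
\[
\frac1{\ell^2}E\int\{G(z)-\bar G(z_1)\}^2dP\le\frac{12}\gamma\Big(\frac n\ell\Big)^{3/2}\sum_{f\ge2}\frac1{w_f}\Big(\frac{K_f}n\Big)^{1/2}\to0 .
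\]

\emph{The first factor.} Let $P_l$ be the probability of its level $l$. The increment of $\Lambda(1,l)$ over the patients $i+1$, $i\in{\mathcal I}$, equals $-\gamma P_l\bar G(l)$ plus a martingale with variance at most $\ell P_l$. Sum over $l$, and use the Cauchy--Schwarz inequality and the first part of \eqref{energy}. This gives
\[
\gamma\,E\int|\bar G(z_1)|\,dP\le2(K_1n/w_1)^{1/2}+(K_1\ell)^{1/2}=o(\ell),
\]
which completes the proof. \qed

\subsection*{Proof of Theorem 4}

Take $k=2$, $t=1$, $s=2$ and $W=Z$, and let $n$ be even for simplicity. For $(x,y_1,y_2)\in[-1,1]^3$, let
\[
Z\sim N(x,1),\qquad Y^{(1)}=Z+y_1+\varepsilon_1,\qquad Y^{(2)}=y_2+\varepsilon_2,
\]
with independent standard normal errors. Then $\theta=x+y_1-y_2$. Assign the first $n/2$ patients by a fair coin, and put $S=(2/n)^{1/2}\sum_{i\le n/2}Z_i$. Assign each remaining patient to treatment $1$ with probability $1/4$ if $\cos(\lambda S)<0$, and with probability $1/2$ otherwise. The constant $\lambda>0$ is chosen below. We have $\bar\sigma_n^2=1+u$, with $u=64/15$ in the first case and $u=4$ in the second.

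\emph{The centred interval has non-constant coverage.} Let $\hat\theta$ be the unconstrained maximum likelihood estimator. It is $\bar Z$, plus the mean of $Y_i-Z_i$ in arm $1$, minus the mean of $Y_i$ in arm $2$. Then
\[
n^{1/2}(\hat\theta-\theta)=G+u^{1/2}G''+o_p(1),\qquad S=G'+(n/2)^{1/2}x,
\]
uniformly in the parameters. Here $G$ and $G'$ are standard normal with correlation $2^{-1/2}$, and $G''$ is standard normal and independent of them. Define
\[
\phi_u(g)=\P\{|g+u^{1/2}G''|>z_\alpha(1+u)^{1/2}\},\qquad D=\phi_{64/15}-\phi_4 .
\]
Since $E\phi_u(G)=\alpha$ for each $u$, the interval $\hat\theta\pm z_\alpha\bar\sigma_nn^{-1/2}$ misses $\theta$ with probability $\alpha+F\{(n/2)^{1/2}x\}+o(1)$, where
\[
F(y)=E\big[D(G)\,1\{\cos\lambda(G'+y)<0\}\big].
\]
The function $D$ is bounded and continuous, with $ED(G)=0$ and $D(0)\ne0$. By uniqueness of Fourier transforms, we can choose $\lambda>0$ such that
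\[
E\{D(G)e^{{\rm i}\lambda G'}\}=e^{-\lambda^2/4}E\{D(G)e^{{\rm i}\lambda G/\sqrt2}\}\ne0.
\]
Then $F$ is continuous and periodic, with mean zero and a nonzero first Fourier coefficient. Its positive part $F_+$ therefore has positive mean over a period.

\emph{A short valid interval must be centred.} Suppose that a sequence of intervals has both properties in the theorem. By enlarging the intervals, and changing them on an event of vanishing probability, we may assume that their length is exactly $2z_\alpha\bar\sigma_nn^{-1/2}(1+\epsilon_n)$ for constants $\epsilon_n\to0$.

Draw the parameters uniformly from the cube. The assignment probabilities do not involve the parameters, so the posterior is a normal law centred at the unconstrained estimates and truncated to the cube. With probability tending to one, these estimates lie in the cube at distance at least $n^{-1/4}$ from its boundary. The posterior law of $n^{1/2}(\theta-\hat\theta)/\bar\sigma_n$ thus converges to $N(0,1)$ in total variation, in probability.

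An interval of length $2z_\alpha$ has standard normal probability at most $1-\alpha$, and this probability decreases strictly as its centre moves away from zero. Average coverage at least $1-\alpha-o(1)$ therefore forces the centre of the given interval to be $\hat\theta+o_p(n^{-1/2})$ under the joint law. Consequently, the prior mean of the absolute difference between its coverage and that of the centred interval tends to zero.

The given interval has coverage at least $1-\alpha-o(1)$ at every parameter value, so $\int_{-1}^1F_+\{(n/2)^{1/2}x\}\,dx\to0$. But this integral converges to twice the mean of $F_+$ over a period, which is positive. This contradiction proves the theorem. \qed

\end{document}
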